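\documentclass[10pt]{article}
\usepackage{a4}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of a sum-product estimate for general finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roche-Newton's sum-product estimate for general finite fields is given a short proof, which uses only the pigeonhole principle and the Cauchy-Schwarz inequality. The proof yields the exponent $13/12$ in place of $15/14$, with no logarithmic loss.
\end{abstract}

\section{Introduction}

Fix a finite field $F$. The sumset and productset of a set $A\subseteq F$ are
$$A+A:=\{a+b:a,b\in A\},\qquad A\cdot A:=\{ab:a,b\in A\}.$$
The sum-product problem asks how large the bigger of the two must be when $A$ is far from every dilate of a subfield. Its study over finite fields began with Bourgain, Katz and Tao \cite{BKT}. Garaev \cite{garaev} found an explicit exponent for prime fields, and Katz and Shen \cite{KS} carried his method over to all finite fields. Roche-Newton \cite{ORN} then obtained the following estimate.

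\begin{theorem}\label{theorem:ORN}
Suppose that $A\subseteq F^*$ has at least two elements, and that
$$|A\cap(cG+d)|\leq\max\{|G|^{14/25},|A|^{6/7}\}$$
for every subfield $G\subseteq F$ and all $c,d\in F$. Then
$$\max\{|A+A|,|A\cdot A|\}\gg\frac{|A|^{15/14}}{\log|A|}.$$
\end{theorem}

Soon afterwards, Li and Roche-Newton \cite{LiORN} reorganised the argument and reached a larger exponent under a different condition.

\begin{theorem}\label{theorem:LiORN}
Suppose that $A\subseteq F^*$ has at least two elements, and that $|A\cap cG|\leq|G|^{1/2}$ for every subfield $G\subseteq F$ and all $c\in F$. Then
$$\max\{|A+A|,|A\cdot A|\}\gg\frac{|A|^{12/11}}{(\log|A|)^{5/11}}.$$
\end{theorem}

This exponent is still quoted as the best known in such generality (see \cite{GGK}). Incidence bounds, such as the recent theorem of Lewko \cite{lewko}, give much more, but only when $A$ is small in terms of the characteristic.

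The original proofs of both theorems use the Pl\"unnecke-Ruzsa inequality, a refinement of it for large subsets, a covering lemma, dyadic pigeonholing and a selection lemma of Rudnev \cite{rudnev}. They then split into four and five cases respectively. The sum-ratio version in \cite{ORNratio} has easier pigeonholing, but keeps the sumset tools and the five cases. The softer arguments in \cite[Section 2.8]{TV} and \cite{tao} leave the exponent unspecified, and rest on Pl\"unnecke-Ruzsa theory and the Katz-Tao lemma.

The proof in this paper needs none of these tools. It consists of two counting lemmas about lines in $A\times A$ and a short deduction, and it gives the following result.

\begin{theorem}\label{theorem:main}
Suppose that $A\subseteq F^*$ is non-empty, and that
\begin{equation}
|A\cap cG|\leq\max\{|G|^{14/25},|A|^{6/7}\}
\label{condition}
\end{equation}
for every subfield $G\subseteq F$ and all $c\in F$. Then
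$$\max\{|A+A|,|A\cdot A|\}\gg|A|^{13/12}.$$
\end{theorem}

\subsection{Some remarks concerning Theorem \ref{theorem:main}}

Condition \eqref{condition} is the case $d=0$ of the hypothesis of Theorem \ref{theorem:ORN}, and $13/12>15/14$. Hence Theorem \ref{theorem:main} implies Theorem \ref{theorem:ORN} in full.

The proofs in \cite{KS}, \cite{ORN} and \cite{LiORN} study the slopes of lines through two points of $B\times B$, for carefully chosen subsets $B$ of $A$. Each slope is written as $\frac{a-b}{c-d}$, and clearing the denominator produces a long sum of dilates which has to be estimated. Here a line is required to contain about $K^4$ points of $A\times A$, where $K|A|$ is the larger of $|A+A|$ and $|A\cdot A|$. A single count then shows that some parallel line contains $\gg|A|/K^5$ points. Slopes are never written as fractions, and no sumset other than $A+A$ appears.

If one is willing to quote Pl\"unnecke's inequality, the same proof gives $|A|^{12/11}$, and hence Theorem \ref{theorem:LiORN} without its logarithm. This is shown in Section \ref{section:variant}, on which nothing else depends.

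\subsection{Notation}

Both $X\ll Y$ and $Y\gg X$ mean that $X\leq CY$ for an absolute constant $C$. As in \cite{KS}, the field $F$ counts as one of its own subfields. A line of slope $r\in F$ is a set $\{(a,ra+s):a\in F\}$ with $s\in F$. Points of $F\times F$ are added and scaled as vectors.

\subsection{Acknowledgements}

Several ideas are borrowed. The plan of finding a subfield from a self-improving property of slopes is that of Tao and Vu \cite[Section 2.8]{TV} and Tao \cite[Section 3]{tao}, and has its roots in \cite{BKT}. Popular ratios are extracted from the multiplicative energy as in \cite{garaev}, \cite{rudnev} and \cite{ORN}. The step $r\mapsto r+1$ appears in Glibichuk and Konyagin \cite{GK}. The observation that this step and multiplication by popular ratios suffice to produce a subfield is taken from \cite{LiORN}. Adding collinear points of $A\times A$ inside $(A+A)\times(A+A)$ is a device of Solymosi \cite{solymosi}, and Lemma \ref{lemma:move} is in the spirit of Ruzsa's triangle inequality. The ingredient which appears to be new is Lemma \ref{lemma:gap}, where the self-improvement is obtained directly from the sizes of $A+A$ and $A\cdot A$.

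\section{Preliminary results}

From now on, $A$ is a non-empty subset of $F^*$, and
$$N:=|A|,\qquad K:=\frac{\max\{|A+A|,|A\cdot A|\}}{N}\geq1.$$
By Cauchy-Schwarz, each of the equations $a+b=c+d$ and $ab=cd$ has at least $N^4/(KN)=N^3/K$ solutions with $a,b,c,d\in A$.

For $\xi\in F^*$ put $A_\xi:=\{a\in A:\xi a\in A\}$, and define the set of popular ratios
$$\Xi:=\left\{\xi\in F^*:|A_\xi|\geq\frac{N}{2K}\right\}.$$
The sum $\sum_{\xi\in F^*}|A_\xi|^2$ counts the solutions to $a/c=d/b$, so it is at least $N^3/K$. Since $\sum_{\xi\in F^*}|A_\xi|=N^2$, the terms with $\xi\notin\Xi$ contribute at most $N^3/(2K)$ to it. Therefore
\begin{equation}
\sum_{\xi\in\Xi}|A_\xi|^2\geq\frac{N^3}{2K}.
\label{popular}
\end{equation}

For $r\in F$, let $m(r)$ be the largest number of points of $A\times A$ on a line of slope $r$. The first lemma says that two simple changes of slope do not reduce this number by much.

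\begin{lemma}\label{lemma:move}
For all $r\in F$ and $\xi\in\Xi$, both $m(\xi r)$ and $m(r+1)$ are at least $m(r)/(2K^3)$.
\end{lemma}

\begin{proof}
Let $L$ be a set of $m(r)$ points of $A\times A$ on a line of slope $r$, and let $P$ be any subset of $A\times A$ with $|P|\geq N^2/(2K)$. The sums $x+u$, with $x\in L$ and $u\in P$, lie in $(A+A)\times(A+A)$, which has at most $K^2N^2$ elements. So some sum $w$ occurs at least
$$\frac{m(r)|P|}{K^2N^2}\geq\frac{m(r)}{2K^3}$$
times. This gives at least $m(r)/(2K^3)$ points of $P$ in $w-L$, and hence on one line of slope $r$.

For the first bound, take $P=A\times A_\xi$. The map $(a,b)\mapsto(a,\xi b)$ sends $P$ injectively into $A\times A$, and takes lines of slope $r$ to lines of slope $\xi r$.

For the second, fix $d\in A$ for which $a+b=c+d$ has at least $N^2/K$ solutions with $a,b,c\in A$, and take $P=\{(a,b)\in A\times A:a+b-d\in A\}$. The map $(a,b)\mapsto(a,a+b-d)$ sends $P$ injectively into $A\times A$, and takes lines of slope $r$ to lines of slope $r+1$.
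\end{proof}

The second lemma makes up for this loss. Let $T(r)$ be the number of ordered pairs of distinct points of $A\times A$ which lie on a common line of slope $r$. There are $N^2$ points, and two distinct points determine at most one slope, so
\begin{equation}
T(r)\leq N^2m(r)\qquad\text{and}\qquad\sum_{r\in F}T(r)\leq N^4.
\label{trivial}
\end{equation}

\begin{lemma}\label{lemma:gap}
If $m(r)\geq8K^4$, then
$$T(r)\geq\frac{N^3}{36K^5}\qquad\text{and}\qquad m(r)\geq\frac{N}{36K^5}.$$
\end{lemma}

\begin{proof}
Let $L$ be a set of exactly $k:=\lceil8K^4\rceil\leq9K^4$ points of $A\times A$ on a line of slope $r$. Let $Q$ be the number of tuples $(\xi,x,x',u,u')$ such that
$$x+u=x'+u',\qquad\xi\in\Xi,\quad x,x'\in L,\quad x\neq x',\quad u,u'\in A_\xi\times A_\xi.$$

To bound $Q$ from below, fix $\xi\in\Xi$. There are $k|A_\xi|^2\geq2K^2N^2$ pairs $(x,u)$ with $x\in L$ and $u\in A_\xi\times A_\xi$, whereas $x+u$ takes at most $K^2N^2$ values. So at least half of these pairs share their sum with a different pair $(x',u')$, and then necessarily $x\neq x'$. By \eqref{popular},
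$$Q\geq\frac k2\sum_{\xi\in\Xi}|A_\xi|^2\geq\frac{kN^3}{4K}.$$

To bound $Q$ from above, take one of the tuples and put $v=\xi u$ and $v'=\xi u'$. These points lie in $A\times A$ by the definition of $A_\xi$, and
$$v'-v=\xi(x-x')\neq0.$$
Thus $(v,v')$ is one of the pairs counted by $T(r)$. The same equation shows that $(x,x',v,v')$ determines $\xi$, and hence also $u$ and $u'$. It follows that $Q\leq k^2T(r)$.

Together, the two bounds give $T(r)\geq N^3/(4Kk)\geq N^3/(36K^5)$. The bound on $m(r)$ now follows from \eqref{trivial}.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}

It must be shown that $K\gg N^{1/12}$, so we may assume that $N\geq576K^{12}$.

\subsection{The rich slopes contain a subfield}\label{section:subfield}

Define the set of rich slopes
$$R:=\{r\in F:m(r)\geq8K^4\}.$$
It contains $0$, because $m(0)=N$. If $r\in R$ and $\xi\in\Xi$, then Lemmas \ref{lemma:move} and \ref{lemma:gap} give
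\begin{equation}
\min\{m(\xi r),m(r+1)\}\geq\frac{1}{2K^3}\cdot\frac{N}{36K^5}\geq8K^4.
\label{step}
\end{equation}
So $\xi r$ and $r+1$ belong to $R$. As $R$ is finite,
\begin{equation}
R+1=R\qquad\text{and}\qquad\xi R=R\quad\text{for all }\xi\in\Xi.
\label{closed}
\end{equation}

If $g$ is a product of elements of $\Xi$, then $gR=R$, and so $R+g=g(R+1)=R$. Let $G$ be the set of all finite sums of such products. Then $R+G=R$, and since $0\in R$ this gives $G\subseteq R$. The set $G$ contains $1\in\Xi$ and is closed under addition and multiplication, so it is a subfield of the finite field $F$.

\subsection{Application of the subfield condition}\label{section:finish}

Summing the first bound of Lemma \ref{lemma:gap} over $r\in R$ and using \eqref{trivial} shows that
$$|G|\leq|R|\leq36K^5N.$$
On the other hand, $\Xi\subseteq G$ and $|A_\xi|\leq N$, so \eqref{popular} gives
$$\sum_{c\in A}|A\cap cG|\geq\sum_{c\in A}|A\cap c\,\Xi|=\sum_{\xi\in\Xi}|A_\xi|\geq\frac{N^2}{2K}.$$
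Hence $|A\cap cG|\geq N/(2K)$ for some $c\in A$. By \eqref{condition},
$$\frac{N}{2K}\leq\max\left\{(36K^5N)^{14/25},N^{6/7}\right\}.$$
This means that $K^{95}\gg N^{11}$ or $K^7\gg N$. Both $11/95$ and $1/7$ exceed $1/12$, so $K\gg N^{1/12}$. This proves Theorem \ref{theorem:main}, and with it Theorem \ref{theorem:ORN}. \qed

\subsection{A variant with exponent $12/11$}\label{section:variant}

Pl\"unnecke's inequality (see \cite{petridis}) states that if $|A+A|\leq K|A|$, then there is a non-empty $Y\subseteq A$ with $|Y+A+A|\leq K^2|Y|$. It saves a factor of $K$ in Lemma \ref{lemma:move}, as follows.

Let $L$ be as in the proof of that lemma. Among the sums $a+b+y$ with $(a,b)\in L$ and $y\in Y$, some value occurs at least $m(r)/K^2$ times. The corresponding points $(a,y)$ of $A\times A$ are distinct and lie on a line of slope $-r-1$. Similarly, for $\xi\in\Xi$, among the sums $b+y$ with $(a,b)\in L$ and $y\in A_\xi$, some value occurs at least $m(r)/(2K^2)$ times. The corresponding points $(a,\xi y)$ of $A\times A$ are distinct and lie on a line of slope $-\xi r$. Thus
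$$\min\{m(-\xi r),m(-r-1)\}\geq\frac{m(r)}{2K^2}.$$

Now assume only that $N\geq576K^{11}$. The calculation in \eqref{step}, with $2K^2$ in place of $2K^3$, shows that $R$ is closed under $r\mapsto-\xi r$ and $r\mapsto-r-1$. Taking $\xi=1$ gives $-R=R$, so \eqref{closed} still holds. The rest of Sections \ref{section:subfield} and \ref{section:finish} is unchanged, and $11/95$ and $1/7$ also exceed $1/11$. Therefore condition \eqref{condition} implies that
$$\max\{|A+A|,|A\cdot A|\}\gg|A|^{12/11}.$$

\end{document}
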